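\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathbf d}
\newcommand{\sv}{\sigma_{\mathrm v}}
\newcommand{\se}{\sigma_{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Young $k$-cores $-$ a few large clusters $=$ total collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the order of the least number of vertices, or of edges, whose
deletion destroys the $k$-core of a random graph or uniform hypergraph.
On $n$ vertices, $t$ steps after the birth of the core, it is
$t^{3/2}n^{-1/2}$ for all $n^{1/3}\ll t\le n$.
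\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

The \emph{$k$-core} of a graph or hypergraph is its largest subgraph of
minimum degree at least $k$. It is found by \emph{peeling}: vertices of
degree less than $k$ are removed, with their edges, until there are
none. How much must be deleted beforehand if peeling is to remove
everything?

This optimization problem has several names. For graphs it asks for the
largest $(k-1)$-degenerate subgraph, or for a minimum contagious set of
the associated bootstrap percolation. In network science it is the optimal
$k$-core attack. In hashing by peeling it is the minimum stash. In erasure
decoding it is the least number of bits that must be guessed to unblock
the peeling decoder. For random graphs and hypergraphs the problem has
been approached through greedy upper bounds and non-rigorous
predictions. The earlier work closest to ours is the following.

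\begin{enumerate}[--]
\item
Pittel, Spencer and Wormald \cite{PSW} locate the threshold at which the
core of a random graph appears, and Molloy \cite{Mol} does so for
hypergraphs. The core has linear size at birth. The birth time fluctuates
on the scale $n^{1/2}$: see Janson and Luczak \cite{JL2} for graphs, and
Dembo and Montanari \cite{DM} for $2$-cores of hypergraphs.

\item
Sato \cite{Sato} studies the robustness of a random core against the
deletion of one random edge. Gao and Molloy \cite{GM} study the number of
rounds of peeling near the threshold.

\item
Mitzenmacher and Nathan \cite{MN} prove that the vertex and edge versions
of the problem are both NP-complete, for all the parameters considered
here.

\item
Schmidt, Pfister and Zdeborov\'a \cite{SPZ} obtain rigorous upper bounds,
in terms of differential equations, from the algorithm \textsc{CoreHD} of
\cite{ZZZ}, which repeatedly deletes a vertex of largest degree in the
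current core. Guggiola and Semerjian \cite{GS} and Zhou \cite{Zhou} treat
the optimum by the cavity method.

\item
Goltsev, Dorogovtsev and Mendes \cite{GDM} explain the transition through
the \emph{corona}, the set of vertices of degree exactly $k$ in the core,
whose clusters become critical at the threshold. Exploiting such clusters
is a known algorithmic idea, both in coding \cite{RU,SL} and in attacks
on networks \cite{CA}.
\end{enumerate}

To our knowledge, the rate at which the optimum vanishes at the threshold
has not been determined. We find it, up to a constant factor, from the
birth of the core onwards. The exponent is $3/2$. Random deletions and
\textsc{CoreHD} both have exponent $1$.

\subsection{The model}

Fix integers $r,k\ge2$ with $(r,k)\ne(2,2)$, and put
\[
b:=(r-1)(k-1)\ge2.
\]
Let $H_0\subset H_1\subset\dots$ be the random $r$-uniform hypergraph
process on $[n]$, in which one uniformly chosen new edge is added at each
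step. For $r=2$ this is the Erd\H os--R\'enyi process. ``Core'' always
means $k$-core, and $\tau$ is the first $m$ for which $H_m$ has a
non-empty core. Write
\[
\pi_j(x):=e^{-x}\frac{x^j}{j!},\qquad
\psi(x):=\sum_{j\ge k-1}\pi_j(x),\qquad
c_*:=\min_{x>0}\frac{x}{r\,\psi(x)^{r-1}}.
\]
Then $\tau/n\to c_*$ in probability.

Let $\sv(H)$ be the least number of vertices whose deletion, together with
their edges, leaves $H$ with an empty core. Let $\se(H)$ be the least
number of edges whose deletion does so. Both depend only on the core of
$H$, and both increase by $0$ or $1$ when an edge is added. Clearly
\begin{equation}\label{trivial}
\sv(H_{\tau+t})\le\se(H_{\tau+t})\le t+1.
\end{equation}

We write whp for ``with probability tending to $1$ as $n\to\infty$''.
The letters $c,C$ denote positive constants which depend only on $r$ and
$k$ and may change from line to line.

\subsection{The main results}

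\begin{theorem}\label{thm:hit}
If $n^{1/3}\ll t\le n$, then whp
\[
c\,t^{3/2}n^{-1/2}\le\sv(H_{\tau+t})\le\se(H_{\tau+t})
\le C\,t^{3/2}n^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:fixed}
If $m=(c_*+\delta)n$ with $n^{-1/2}\ll\delta\le1$, then whp
\[
c\,\delta^{3/2}n\le\sv(H_m)\le\se(H_m)\le C\,\delta^{3/2}n.
\]
\end{theorem}

\begin{theorem}\label{thm:alg}
Let $m=(c_*+\delta)n$ with $n^{-1/2}\ll\delta\ll1$.
\begin{enumerate}[(i)]
\item
A randomized linear time algorithm whp finds at most $C\delta^{3/2}n$
edges whose deletion destroys the core of $H_m$.
\item
Whp \textsc{CoreHD} deletes at least $c\,\delta n/\log(1/\delta)$
vertices of $H_m$.
\end{enumerate}
\end{theorem}

Together with monotonicity, this gives the following picture.
\begin{enumerate}[I.]
\item
For $t=O(n^{1/3})$ the number of deletions needed is bounded in
probability, although the core has linear size.
\item
For $n^{1/3}\ll t=O(n^{1/2})$ we are still within the fluctuations of
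$\tau$. The number needed grows from order $1$ to order $n^{1/4}$.
\item
For $t=\delta n\gg n^{1/2}$ it is of order $\delta^{3/2}n$. For example,
when $r=2$ the largest induced $(k-1)$-degenerate subgraph omits
$\Theta(\delta^{3/2}n)$ vertices.
\end{enumerate}
We do not determine the leading constants.

\section{Near-critical cores}

The proofs rest on the following heuristic picture.
\begin{itemize}
\item
At time $\tau+t$ the corona clusters behave like branching processes of
mean $1-\gamma$, with $\gamma\asymp\sqrt{t/n}$. Peeling becomes
self-sustaining once a large multiple of $\gamma^2n$ edges are waiting to
be removed.
\item
One deletion in a large cluster puts about $1/\gamma$ edges into this
queue. Hence about $\gamma^3n$ deletions should suffice
(Section~\ref{sec:upper}).
\item
Conversely, a cheaper attack would produce a dense subgraph in the graph
obtained by contracting the clusters. After pruning, such subgraphs can
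be excluded by a first moment calculation (Section~\ref{sec:lower}). We
never sum over the deleted sets, which would cost a factor
$\log(1/\gamma)$ in the result.
\end{itemize}

\subsection{Elementary facts}

From now on the edges of the process are independent uniform elements of
$[n]^r$, and degrees are counted with multiplicity. With probability
bounded away from zero the first $\lceil(c_*+2)n\rceil$ edges form a
simple hypergraph, and on this event they have the original law. So it
suffices to prove the theorems in this model.

Given degrees $\dd=(d_v)_{v\in[n]}$ whose sum $D$ is divisible by $r$, the
\emph{configuration model} $K(\dd)$ puts $d_v$ \emph{points} on the vertex
$v$ and partitions all points uniformly into edges of size $r$. Given its
degrees, $H_m$ is a configuration model with its edges in uniformly random
order.

We expose $K(\dd)$ in \emph{steps}. A step takes an unexposed point, the
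\emph{pivot}, and completes its edge by drawing $r-1$ further unexposed
points, uniformly and one at a time. The pivot may itself be drawn
uniformly, or may be chosen according to the past. The unexposed points
always remain uniformly partitioned. Peeling can be carried out in such
steps. Hence, given the history of the peeling, the core is again a
configuration model.

Put
\[
g(x):=x^{-1/(r-1)}\psi(x),\qquad
\Gamma(x):=1-b\,\frac{\pi_{k-1}(x)}{\psi(x)}.
\]
The function $\psi/\pi_{k-1}$ is a power series with positive coefficients
and constant term $1$. Thus $\Gamma'>0$, and $\Gamma$ has a unique zero
$\mu>0$. Since $xg'(x)/g(x)=-\Gamma(x)/(r-1)$, the function $g$ increases
up to $\mu$ and then decreases, and $g''(\mu)<0$. Moreover
$\lambda_*:=rc_*=g(\mu)^{1-r}>\mu$.

The next lemma is standard, see \cite{Luc}.

\begin{lemma}\label{lem:small}
There is $\eps_1>0$ such that whp $H_{\lceil(c_*+1)n\rceil}$ has no
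non-empty subgraph with minimum degree at least $k$ and at most $\eps_1n$
edges.
\end{lemma}

\begin{proof}
Such a subgraph has $s\le r\eps_1n$ vertices and at least
$j=\lceil ks/r\rceil$ edges. For small $\eps_1$, the expected number of
$s$-sets spanning $j$ edges is at most
\[
\binom ns\binom{\lceil(c_*+1)n\rceil}{j}\Big(\frac sn\Big)^{rj}
\le\Big(C\Big(\frac sn\Big)^{(b-1)/r}\Big)^s,
\]
and the sum of these bounds tends to zero.
\end{proof}

We fix such an $\eps_1<\mu\psi(\mu)/(2r)$, and call a core \emph{small} if
it has at most $\eps_1n$ edges. Put $A:=2\lambda_*$ and fix $T$ with
$Ae^{-T}\le\eps_1/2$.

\begin{definition}
Let $\dd$ be a degree sequence whose non-zero entries are at least $k$,
with $n_j$ entries equal to $j$. Put
\[
\gamma=\gamma(\dd):=1-\frac{bkn_k}{D},\qquad M:=\gamma^3n.
\]
We call $\dd$ \emph{admissible} if $\gamma>0$ and
\begin{align}
&\sum_v\binom{d_v}{j}\le\frac{A^j}{j!}\,n\quad\text{for all }j\ge0,
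\label{moments}\\
&\sum_{j\ge k}\Big|\frac{n_j}{n}-\pi_j(\mu)\Big|\le\eps_0.\label{close}
\end{align}
Vertices of degree $k$ are \emph{corona vertices}. Those of larger degree
are \emph{heavy}.
\end{definition}

The constant $\eps_0>0$ is chosen last, sufficiently small in terms of all
the others. By \eqref{moments}, as $\eps_0\to0$ we have
$\sum_{j\ge k}j^3|n_j/n-\pi_j(\mu)|\to0$, uniformly over admissible
sequences. In particular $D/n\to\mu\psi(\mu)$ and
$\gamma\to\Gamma(\mu)=0$. So we may assume that $\gamma$ is smaller than
any given constant, that heavy vertices carry at least $cn$ points, and
that $K(\dd)$ is not small.

Until the end of Section~\ref{sec:lower}, $\dd$ is admissible and
$K=K(\dd)$. Our error bounds $C/M$ and $Ce^{-cM}$ are trivial for bounded
$M$, so we also assume that $M$ is large.

\subsection{Short explorations}

A vertex is \emph{touched} once one of its points has been exposed.

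\begin{lemma}\label{lem:steps}
There is a constant $\eta_0>0$ such that, with
$N:=\lfloor\eta_0\gamma n\rfloor$, the following hold.
\begin{enumerate}[(a)]
\item
During the first $N$ steps, the conditional probability that the next
drawn point lies on an untouched corona vertex is between
$(1-3\gamma/2)/b$ and $(1-\gamma/2)/b$. So is the conditional probability
that it lies on a vertex with exactly $k$ unexposed points.
\item
A core obtained from $K$ by removing at most $N$ edges has its parameter
$\gamma'$ in $[\gamma/2,3\gamma/2]$.
\item
Suppose that every pivot is drawn uniformly or lies on a touched vertex.
Then, with probability at least $1-C/M$, the vertices touched in the first
$N$ steps have total degree at most $\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratios in (a), and $(1-\gamma')/b$, arise from $kn_k/D=(1-\gamma)/b$
by changing numerator and denominator by $O(N)$. This gives (a) and (b).
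In (c) there are at most $rN$ draws. By \eqref{moments}, the degree of the
vertex hit by a draw has bounded conditional second moment. For small
$\eta_0$ the conditional means add up to at most $\gamma n/2$. Chebyshev's
inequality for the martingale part gives the error bound $C/(\gamma n)$.
\end{proof}

As in \cite{Sato}, we compare explorations with a random walk. Let
$\xi_1,\xi_2,\dots$ be independent with law
\[
(k-1)\,\Bin\big(r-1,(1-\gamma/2)/b\big),
\qquad\text{so that}\quad \EE\xi_i=1-\gamma/2.
\]
Suppose that a drawn point can add points to a queue only when it hits a
vertex with exactly $k$ unexposed points, and then adds the other $k-1$.
By (a), the numbers added in this way by the $r-1$ completing draws of the
first $N$ steps are dominated by the $\xi_i$.

Two edges of $K$ belong to the same \emph{cluster} if they are joined by a
chain of edges in which consecutive edges share a corona vertex. The
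clusters partition the edges. We write $|S|$ for the number of edges of a
cluster $S$. Let
\[
Z:=\min\Big\{s:\ k+\sum_{i\le s}(\xi_i-1)=0\Big\}.
\]

\begin{lemma}\label{lem:clusters}
For some constant $c_0>0$ and all $s\ge1$,
\begin{equation}\label{Z}
\PP(Z=s)\le Cs^{-3/2}e^{-c_0\gamma^2s}.
\end{equation}
For $s\le N$, the cluster containing a given point has at least $s$ edges
with probability at most $\PP(Z\ge s)$. Moreover, for non-decreasing
functions $\phi_1,\dots,\phi_p\ge0$,
\begin{equation}\label{many}
\EE\sum_{\substack{S_1,\dots,S_p\ \mathrm{distinct}\\
|S_1|+\dots+|S_p|\le N}}\ \prod_{a=1}^p|S_a|\,\phi_a(|S_a|)
\le\prod_{a=1}^p\big(D\,\EE\phi_a(Z)\big).
\end{equation}
\end{lemma}

\begin{proof}
The hitting time theorem gives
$\PP(Z=s)=(k/s)\PP(\xi_1+\dots+\xi_s=s-k)$. For $s\ge2k$, Stirling's
formula and Pinsker's inequality bound this binomial probability by
$Cs^{-1/2}\exp(-cs(\gamma/2-k/s)^2)$. This proves \eqref{Z}.

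To explore the cluster of a point, put the point in a queue, together with
the other points of its vertex if this is a corona vertex. Take pivots
from the queue, and enqueue the remaining points of every new corona
vertex that is hit. After $s\le N$ steps the queue has length at most
$k+\sum_{i\le s}(\xi_i-1)$. This gives the second assertion.

For \eqref{many}, note that $S$ contains at least $|S|$ points. So it
suffices to sum over the $D^p$ sequences of $p$ points, and to explore
their clusters in turn. A sequence contributes nothing if two of its
clusters coincide, or if more than $N$ steps are needed in total.
Otherwise the same domination holds for each exploration, conditionally on
the earlier ones. Successive conditioning gives \eqref{many}.
\end{proof}

\subsection{A criterion for collapse}

We use the continuous time version of peeling introduced by Janson and
Luczak \cite{JL1}. Give every point an independent exponential clock of
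rate $1$, and let $B_v(u)$ be the number of points of $v$ whose clock has
not rung by time $u$. Put
\[
f(u):=De^{-ru/(r-1)}-\sum_v\EE\big[B_v(u)\one\{B_v(u)\ge k\}\big].
\]

\begin{lemma}\label{lem:f}
There is a constant $a>0$ such that $f(u)\ge anu^2-A\gamma nu$ for
$0\le u\le T$.
\end{lemma}

\begin{proof}
We have $f(0)=0$ and
\[
f'(0)=-\frac{rD}{r-1}+D+k(k-1)n_k=-\frac{\gamma D}{r-1}\ge-A\gamma n.
\]
A vertex of degree $j$ contributes $O(j^3)$ to $f''$. Hence, as
$\eps_0\to0$, the function $f''/n$ tends to $f_*''$ uniformly on $[0,T]$,
where, by Poisson thinning,
\[
f_*(u)=\mu\psi(\mu)e^{-ru/(r-1)}-\mu e^{-u}\psi(\mu e^{-u})
=(\mu e^{-u})^{r/(r-1)}\big(g(\mu)-g(\mu e^{-u})\big).
\]
The properties of $g$ give $f_*(0)=f_*'(0)=0$ and $f_*(u)\ge2au^2$ on
$[0,T]$, for some $a>0$. Now integrate twice.
\end{proof}

\begin{lemma}\label{lem:collapse}
There is a constant $L$ with the following property. Suppose that, after
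some steps, the touched vertices have total degree at most $\gamma n$. Let
$F$ be a set of exposed edges. Suppose that at least $L\gamma^2n$
unexposed points lie on touched vertices which are known, from the exposed
edges, to be outside the core of $K-F$. Then, with conditional probability
at least $1-C/M$, the core of $K-F$ is small.
\end{lemma}

\begin{proof}
Colour these $R_0\ge L\gamma^2n$ points red, the other unexposed points of
touched vertices grey, and the points of untouched vertices white. Let
$D_0\le D$ be the number of unexposed points. Continue the exposure with
red pivots. When a vertex with white points has fewer than $k$ unexposed
points left, colour them red. Stop if a pivot is needed and there is no
red point. By induction, every red point lies on a vertex outside the core
of $K-F$, so none of the newly exposed edges belongs to that core. At most
$\gamma n/r$ edges were exposed earlier. It is therefore enough to show
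that the process runs until at most $\eps_1n$ points remain.

Choose the first pivot at time $0$. Complete each edge with the next $r-1$
unexposed points to ring, and then choose the next pivot at once. The
number of white points at time $u$ is
\[
h(u)=\sum_{v\ \mathrm{initially\ untouched}}B_v(u)\one\{B_v(u)\ge k\}.
\]
The number $D(u)$ of unexposed points decreases by one at rate $D(u)$, and
by one more at time $0$ and after every $(r-1)$st ring, until it reaches
zero. We let $D(u)$ follow this rule also at and after the stopping time.
The number of grey points never increases. So the process can run out of
red points at time $u$, with points remaining, only if
\begin{equation}\label{stop}
R_0+\big(D(u)-D_0\big)+\big(h(0)-h(u)\big)<0.
\end{equation}

We claim that for $u\le T$,
\begin{equation}\label{fluct}
\EE\sup_{w\le u}\big|D(w)-D_0e^{-rw/(r-1)}\big|^2
+\EE\sup_{w\le u}\big|h(w)-\EE h(w)\big|^2\le C(nu+1).
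\end{equation}
Indeed, $D(u)-D_0+\frac r{r-1}\int_0^uD(w)\,dw$ is within $O(1)$ of a
martingale of variance at most $Cnu$. Doob's and Gr\"onwall's inequalities
then bound the first term. Next, put
\[
a_v(u):=B_v(u)\one\{B_v(u)\ge k\}+k(k-1)\one\{B_v(u)=k\}\le kd_v.
\]
Summing over the initially untouched vertices,
$h(u)-h(0)+\int_0^u\sum_va_v(w)\,dw$ is a martingale of variance at most
$Cnu$. By independence, $\sum_va_v(w)$ has variance at most
$k^2\sum_vd_v^2\le Cn$. This bounds the second term.

Replace $D(u)$ and $h(u)$ in \eqref{stop} by their centrings in
\eqref{fluct}. We have $D_0\le D$, and the omission of a touched vertex
$v$ changes $h(0)-\EE h(u)$ by at most $kd_vu$. So the result is at least
\[
L\gamma^2n+f(u)-k\gamma nu\ \ge\ \frac a2\,n(\gamma^2+u^2),
\]
by Lemma~\ref{lem:f}, if $L:=a/2+(A+k)^2/(2a)$. Apply \eqref{fluct} and
Chebyshev's inequality on $[0,\gamma]$ and on the intervals
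$[2^i\gamma,2^{i+1}\gamma]\cap[0,T]$. The probability that \eqref{stop}
holds for some $u\le T$ is at most
\[
\sum_{i\ge0}\frac{C\,2^i\gamma n}{(4^i\gamma^2n)^2}\le\frac CM.
\]
Finally, \eqref{fluct} and the choice of $T$ give $D(T)\le\eps_1n$ with
probability at least $1-C/n$.
\end{proof}

\subsection{Blind deletions}

\begin{lemma}\label{lem:blind}
There are constants $\alpha,\beta>0$ with the following property. Let $K$
be the core of a hypergraph $H$ with at most $(c_*+1)n$ edges. Each of the
following holds with probability at least $1-C/M$.
\begin{enumerate}[(a)]
\item
If $\lceil\alpha\gamma^2n\rceil$ uniformly random edges of $H$ are
deleted, then the core loses at most $N$ edges.
\item
If $\lceil\beta\gamma^2n\rceil$ uniformly random edges of $H$ are deleted,
then the core becomes small.
\item
\textsc{CoreHD} needs more than $c\gamma^2n/\log(1/\gamma)$ deletions.
\end{enumerate}
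\end{lemma}

\begin{proof}
The deleted edges which lie in $K$ can be exposed by steps with uniform
pivots.

(a) Let $j=\lceil\alpha\gamma^2n\rceil\le N/2$ and
$N'=\lfloor N/2\rfloor$. After the deletions, at most $rkj$ points lie on
vertices of degree less than $k$. If peeling then lasts more than $N'$
steps, we have $rkj+\sum_{i\le N'}(\xi_i-1)>0$. The sum has mean
$-\gamma N'/2$, and $rkj\le\gamma N'/4$ for small $\alpha$. By Chebyshev's
inequality this event has probability at most $C/(\gamma^2N')\le C/M$.

(b) Let $j=\lceil3bL\gamma^2n\rceil\le N$. The core contains a positive
fraction of the edges of $H$. So for large $\beta$, at least $j$ deleted
edges lie in $K$, with probability at least $1-C/j$. Expose $j$ of them,
and count the unexposed points on touched corona vertices. These vertices
are outside the new core. Each of the $rj$ draws raises the count by $k-1$
with probability at least $1/(2b)$, lowers it by one with probability
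$O(\gamma^2)$, and otherwise leaves it unchanged. Its mean increment is
thus at least $1/(3b)$. Hence the count ends above $L\gamma^2n$ with
probability at least $1-C/j$. Now apply Lemmas~\ref{lem:steps}(c)
and~\ref{lem:collapse}.

(c) The choices of \textsc{CoreHD} depend only on the current degrees, so
it can be run within the exposure. Deleting a vertex puts its unexposed
points into the peeling queue. By \eqref{moments},
$\sum_v2^{d_v}\le e^An$. By Jensen's inequality, any $j$ vertices have
total degree at most $j\log_2(e^An/j)$. For
$j\le c\gamma^2n/\log(1/\gamma)$ with small $c$, this is at most
$\gamma N/4$. If $j$ deletions cause at least $N$ steps, then
$\gamma N/4+\sum_{i\le N}(\xi_i-1)\ge0$. This has probability at most
$C/M$.
\end{proof}

\section{A cheap attack}\label{sec:upper}

\begin{proposition}\label{prop:upper}
With probability at least $1-C/M$, the algorithm below returns a set $F$
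of at most $CM$ edges such that the core of $K-F$ is small.
\end{proposition}

Let $\kappa>0$ be a small constant, and put
\[
z:=\lceil\kappa/\gamma\rceil,\qquad J:=\lceil2L\gamma^2n/z\rceil.
\]
Since $\gamma$ is small and $M$ is large, we have $rk\le z\le2\kappa/\gamma$
and $J\le3L\gamma^2n/z\le CM$.

The algorithm performs a sequence of \emph{trials}. A trial begins with a
step whose pivot is drawn uniformly. The edge exposed in this step is the
\emph{root} of the trial. Whenever a drawn point hits an untouched corona
vertex, the other $k-1$ points of that vertex become \emph{active}. A
point ceases to be active when it is exposed. The later steps of the trial
use active pivots. Let $Y$ be the number of active points after a step.
\begin{itemize}
\item
If $Y=0$, the trial ends and nothing is deleted.
\item
If $Y\ge z$, the trial ends in \emph{success}. Its root is put into $F$,
its active points become red instead of active, and $Y$ is reset to $0$.
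\end{itemize}
The algorithm stops after $J$ successes or $N$ steps, whichever comes
first.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\Delta$ be the change of $Y$ in one step, before any reset. Then
$|\Delta|\le rk$. Consider first a step with an active pivot. The pivot
contributes $-1$. A drawn point contributes $k-1$ if it hits an untouched
corona vertex, $-1$ if it is active, and $0$ otherwise. By
Lemma~\ref{lem:steps}(a), conditionally on the past,
\[
\EE\Delta\ge-\frac{3\gamma}2-\frac{Cz}n\ge-2\gamma,
\qquad \PP(\Delta\le-1)\ge2^{1-r}.
\]
Before the first step of a trial we have $Y=0$, and for this step
$\PP(\Delta\ge1)\ge1/(2b)-C/n$. So $\EE\Delta^2\ge c_1$ in every step, for
a constant $c_1>0$ which does not depend on $\kappa$.

Let $Q$ be $Y^2$ plus the sum of the squares of the values of $Y$ at the
earlier successes. A reset does not change $Q$. The increments of $Q$ are
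bounded by $Cz$. For small $\kappa$, their conditional means satisfy
\[
2Y\,\EE\Delta+\EE\Delta^2\ge c_1-4\gamma z\ge c_1/2.
\]
Suppose that $N$ steps produce fewer than $J$ successes. Since $Y\le2z$
always, the final value of $Q$ is then at most
\[
4z^2J\le24L\kappa\gamma n\le c_1N/4,
\]
again for small $\kappa$. But its compensator is at least $c_1N/2$. By
Chebyshev's inequality, this has probability at most $Cz^2/N\le C/M$.

Otherwise at least $Jz\ge2L\gamma^2n$ red points are created. There are
never more than $2zJ\le C\gamma^2n$ of them. So the number of red points
hit by later draws is dominated by $\Bin(rN,C\gamma^2)$, and exceeds
$L\gamma^2n$ with probability at most $C/(\gamma n)$.

A corona vertex which loses an edge leaves the core, and so do all its
edges. Following each successful trial from its root, we see that every
red point lies on a touched vertex outside the core of $K-F$.
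Lemmas~\ref{lem:steps}(c) and~\ref{lem:collapse} complete the proof.
\end{proof}

\section{No cheaper attack}\label{sec:lower}

\begin{proposition}\label{prop:lower}
There is a constant $\eta>0$ such that
$\PP\big(\sv(K)\le\eta^3M\big)\le Ce^{-cM}$.
\end{proposition}

We take $\eta\le\eta_0/2$ small, and put
\[
X:=\eta\gamma n\le N,\qquad s_i:=2^{-i}\eta^{-1/2}\gamma^{-2}\quad(i\ge0).
\]
In the proofs of this section $C$ does not depend on $\eta$, whereas
$c_\eta$ and $C_\eta$ may.

Lemma~\ref{lem:large} disposes of the very large clusters.
Lemma~\ref{lem:witness} is deterministic, and extracts a dense structure
from any cheap attack. Lemma~\ref{lem:count} shows that such structures
are unlikely to exist.

\subsection{A witness for a cheap attack}

\begin{lemma}\label{lem:large}
With probability at least $1-C_\eta e^{-c_\eta M}$, the clusters with more
than $s_0$ edges contain fewer than $X/4$ edges in total, and every
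cluster has fewer than $X/2$ edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clusters}, the expected number of clusters with at least
$X/2$ edges is at most
\[
CnX^{-3/2}e^{-c_0\gamma^2X/2}=C(\eta^3M)^{-1/2}e^{-c_0\eta M/2}.
\]
Suppose that there is no such cluster, but that the first assertion fails.
Then some family of clusters, each larger than $s_0$, has total size in
$[X/4,X]$. Put $\theta:=c_0\gamma^2/2$ and
$\phi(x):=s_0^{-1}e^{\theta x}\one\{x>s_0\}$. For such a family,
$\prod|S|\phi(|S|)\ge e^{\theta X/4}$. By \eqref{many}, the expected number
of these families is at most
\[
e^{-\theta X/4}\sum_{p\ge0}\frac{(D\,\EE\phi(Z))^p}{p!}
=\exp\big(-c_0\eta M/8+D\,\EE\phi(Z)\big).
\]
By \eqref{Z},
$D\,\EE\phi(Z)\le Cns_0^{-3/2}e^{-\theta s_0}\le CMe^{-c_0/(2\sqrt\eta)}$.
For small $\eta$ this is at most $c_0\eta M/16$.
\end{proof}

Form a bipartite multigraph whose nodes are the clusters and the heavy
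vertices of $K$. Each point of a heavy vertex gives one \emph{link},
between that vertex and the cluster containing the point. A \emph{piece}
is a subgraph of this multigraph, not necessarily induced. We write $p$,
$q$ and $\ell$ for its numbers of clusters, heavy vertices and links. Its
\emph{mass} is the total size of its clusters. For $i\ge1$ put
\begin{equation}\label{Pi}
P_i:=\frac{2^{-i/4}X}{48\,s_i}=\frac{2^{3i/4}}{48}\,\eta^{3/2}M.
\end{equation}

\begin{definition}
Let $i\ge1$ with $s_i\ge1/2$. An \emph{$i$-witness} is a piece of mass at
most $X$ such that
\begin{enumerate}[(W1)]
\item
every heavy vertex has at least three links, every cluster has at least
one, and every cluster of size at most $s_i$ has at least two;
\item
$\ell-p-2q\ge-2\eta^3M$ and $\ell\ge P_i/2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:witness}
If the conclusions of Lemma~\ref{lem:large} hold and $\sv(K)\le\eta^3M$,
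then there is an $i$-witness for some $i$.
\end{lemma}

\begin{proof}
Let $V_0$ be a set of at most $\eta^3M$ vertices whose deletion destroys
the core. Starting from the empty piece, apply the following moves in any
order.
\begin{enumerate}[(1)]
\item
Add a heavy vertex of $V_0$, or the cluster containing the edges of a
corona vertex of $V_0$. Add no link.
\item
Add a new cluster which is linked to a vertex of the piece, together with
one such link.
\item
Add a new heavy vertex which has at least two links to clusters of the
piece, together with two such links.
\end{enumerate}
Moves (2) and (3) preserve $\ell-p-2q$, and a move (1) lowers it by at
most $2$. So $\ell-p-2q\ge-2\eta^3M$ throughout.

Suppose that no move is possible, and consider the edges outside the
clusters of the piece. A corona vertex on one of these edges has all its
$k$ points on them, and is not in $V_0$. A heavy vertex on one of them is
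not in the piece, by (2). It is therefore not in $V_0$, and by (3) all but
at most one of its points lie on these edges. So these edges form a
subgraph of $K-V_0$ of minimum degree at least $k$, which must be empty.

Hence the mass eventually reaches $D/r>X$. Stop when it first reaches
$X/2$. It is then at most $X$, and at least $X/4$ of it lies in clusters
of size at most $s_0$. Since $\sum_{i\ge1}2^{-i/4}<6$, there is an $i\ge1$
for which the clusters of the piece with $s_i<|S|\le2s_i$ have total size
at least $2^{-i/4}X/24$. Then $s_i\ge1/2$, and the piece has at least
$P_i$ clusters larger than $s_i$. Let $p'$ count its clusters of size at
most $s_i$. For small $\eta$,
\[
\ell-p'-2q\ge P_i-2\eta^3M\ge P_i/2.
\]
Now repeatedly remove, with its links, any node which violates (W1). No
such removal decreases $\ell-p-2q$ or $\ell-p'-2q$. What remains is an
$i$-witness.
\end{proof}

\subsection{Counting witnesses}

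\begin{lemma}\label{lem:count}
If $\eta$ is small enough, then for all $i,p,q,\ell$ the expected number
of $i$-witnesses with these parameters is at most $e^{-\ell}$.
\end{lemma}

\begin{proof}
We may assume (W2), together with $1\le p\le\ell$ and
$3\le3q\le\ell\le rX$. Put
\[
w:=\frac X\ell\ge\frac1r,\qquad
\rho:=\max\big\{1,\sqrt{w/s_i}\big\},\qquad
y:=\frac{w^{3/2}\ell}{n}=\Big(\frac{\eta^3M}{\ell}\Big)^{1/2}.
\]
From $\ell\ge P_i/2$ and \eqref{Pi} we get $\rho^2\le96\cdot2^{i/4}$ and
$y^2\le96\,\eta^{3/2}2^{-3i/4}$. Hence, for small $\eta$,
\begin{equation}\label{ysmall}
y\le y\rho^3\le96^2\eta^{3/4}\le\eta^{1/2}.
\end{equation}

Call the positions in the edges which are occupied by points of heavy
vertices \emph{slots}. Rearrange these points among the slots by an
independent uniform permutation. This changes neither the law of $K$ nor
the partition of its edges into clusters. We count witnesses after the
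rearrangement, in three stages.

\emph{The clusters and their slots.}
There are at most $2^\ell$ ways to write $\ell=j_1+\dots+j_p$ with all
$j_a\ge1$. A cluster of size $x$ has at most $rx$ slots. The mass
constraint gives $1\le e^{\ell}\prod_ae^{-|S_a|/w}$, and we attach the
factor $e^{-|S_a|/w}$ to the $a$th cluster. For $j\ge2$,
\[
\binom{rx}{j}e^{-x/w}\le r^jw^{j-1}\,x\min\{1,x/w\}.
\]
For $j=1$, by (W1), we may use the bound $rx\,\one\{x>s_i\}$. By
\eqref{Z},
\[
\EE\min\{1,Z/w\}\le Cw^{-1/2},\qquad
\PP(Z>s_i)\le Cs_i^{-1/2}\le C\rho w^{-1/2}.
\]
So in \eqref{many} a cluster with $j$ links contributes at most
$Cr^jn\rho w^{j-3/2}$. The expected number of choices of $p$ clusters,
with $\ell$ slots in them, is therefore at most
\[
C^\ell\rho^\ell\,\frac{n^pw^{\ell-3p/2}}{p!}.
\]

\emph{The heavy vertices and their points.}
By \eqref{moments}, the number of choices is at most
\[
\frac1{q!}\sum_{j_1+\dots+j_q=\ell}\ \prod_{a=1}^q\frac{nA^{j_a}}{j_a!}
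=\frac{n^q(Aq)^\ell}{q!\,\ell!}.
\]

\emph{The links.}
There are $\ell!$ bijections between the chosen slots and points. There
are at least $cn$ slots in all, and $\ell\le rX\le cn/2$. So the
permutation realizes a given bijection with probability at most
$(C/n)^\ell$.

Multiply the three bounds, and use $1/p!\le e^\ell\ell^{-p}$ and
$1/q!\le e^\ell\ell^{-q}$. The expectation in question is at most
\begin{align*}
&\Big(\frac{Cq}{\ell}\Big)^{\ell}\rho^\ell
\Big(\frac\ell n\Big)^{\ell-p-q}w^{\ell-3p/2}\\
&\qquad=\Big(\frac{Cq}{\ell}\Big)^{\ell}(y\rho^3)^q\cdot
y^{\ell-p-2q}\cdot\Big(\frac{\rho}{\sqrt w}\Big)^{\ell-3q}.
\end{align*}
The last factor is at most $r^{\ell/2}$, because $\ell\ge3q$ and
$w,s_i\ge1/r$. By (W2) and $y\le1$, the middle factor is at most
\[
y^{-2\eta^3M}=\Big(\frac{\ell}{\eta^3M}\Big)^{\eta^3M}\le e^\ell.
\]
Finally, $x\eta^{x/2}\le1/\log(1/\eta)$ for all $x\ge0$. Taking $x=q/\ell$
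and using \eqref{ysmall}, we bound the whole expression by
$(C/\log(1/\eta))^\ell$. For small $\eta$ this is at most $e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix a sufficiently small $\eta$. By Lemmas~\ref{lem:large},
\ref{lem:witness} and~\ref{lem:count},
\[
\PP\big(\sv(K)\le\eta^3M\big)\le C_\eta e^{-c_\eta M}
+\sum_{i\ge1}\ \sum_{\ell\ge P_i/2}\ell^2e^{-\ell}.
\]
By \eqref{Pi}, the double sum is also exponentially small in $M$.
\end{proof}

\section{The random hypergraph process}

\subsection{A prescribed number of edges}

The next lemma follows the analysis of Janson and Luczak \cite{JL1,JL2}.
We include the argument to cover all $r$ with the precision that we need.

\begin{lemma}\label{lem:start}
Let $m=(c_*+\delta)n$ with $n^{-1/2}\ll|\delta|\ll1$. If $\delta<0$, then
whp $H_m$ has an empty core. If $\delta>0$, then whp the degree sequence
of its core is admissible and $c\sqrt\delta\le\gamma\le C\sqrt\delta$. In
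the latter case the left side of \eqref{close} tends to $0$ in
probability.
\end{lemma}

\begin{proof}
Put $\lambda:=rm/n$. Run the continuous time peeling of
Lemma~\ref{lem:collapse} on the whole of $H_m$, with no grey points. The
points of vertices of degree less than $k$ are initially red. Let $n_j(u)$
count the vertices with $B_v(u)=j$, and write $x=\lambda e^{-u}$. For each
fixed $j$, uniformly for bounded $u$,
\[
n_j(u)=n\pi_j(x)+O_{\PP}(\sqrt n),\qquad
h(u)=nx\psi(x)+O_{\PP}(\sqrt n).
\]
To see this, note that adding or removing $O_{\PP}(\sqrt n)$ points makes
the degrees independent and Poisson. Then $n^{-1}\#\{v:B_v(u)\le j\}$ is
an empirical distribution function in $u$, and the
Dvoretzky--Kiefer--Wolfowitz inequality applies. The same inequality
applies to the number of points which have not rung, and $h(u)$ is this
number minus $\sum_{j<k}jn_j(u)$. Together with the estimate for $D(u)$ in
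\eqref{fluct}, we obtain
\[
D(u)-h(u)=nx^{r/(r-1)}\big(\lambda^{-1/(r-1)}-g(x)\big)+O_{\PP}(\sqrt n).
\]
Peeling stops when this quantity becomes negative.

If $\delta<0$, then $\lambda^{-1/(r-1)}\ge g(\mu)+c|\delta|$. So whp
peeling continues until time $T$, and the core is small. By
Lemma~\ref{lem:small} it is empty.

If $\delta>0$, then $g(\mu)-\lambda^{-1/(r-1)}\asymp\delta$. The maximum
of $g$ is non-degenerate, so whp peeling stops at a time when
$x-\mu\asymp\sqrt\delta$. The core consists of the vertices with
$B_v(u)\ge k$ at this time, and these are their degrees. Therefore
\[
\gamma=\Gamma(x)+O_{\PP}(n^{-1/2})\asymp\sqrt\delta,
\]
and $n_j/n\to\pi_j(\mu)$ in probability for each $j\ge k$.

It remains to check \eqref{moments}, which also controls the tail of the
sum in \eqref{close}. It suffices to do this for the degrees of $H_m$.
There $j!\,n^{-1}\sum_v\binom{d_v}j$ has mean at most $\lambda^j$, and for
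fixed $j$ it tends to $\lambda_*^j$ in probability. This deals with
$j\le j_0$, for any fixed $j_0$. By Markov's inequality, the probability
of a failure for some $j>j_0$ is at most $\sum_{j>j_0}(\lambda/A)^j$. Now
let $j_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fixed} and~\ref{thm:alg}]
First let $n^{-1/2}\ll\delta\ll1$. By Lemma~\ref{lem:start}, whp the core
is a configuration model with an admissible degree sequence and
$M\asymp\delta^{3/2}n\to\infty$. Proposition~\ref{prop:lower} gives the
lower bound. Proposition~\ref{prop:upper} and Lemma~\ref{lem:small} give
the upper bound. Computing the core and $\gamma$ and running the trials
takes linear time, which proves Theorem~\ref{thm:alg}(i). Part (ii) is
Lemma~\ref{lem:blind}(c).

By passing to subsequences, it remains to prove Theorem~\ref{thm:fixed}
when $\delta$ has a positive limit. By monotonicity it suffices to treat
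fixed $\delta$. There is a $\delta_1>0$ such that, for each fixed
$\delta\le\delta_1$ and all large $n$, the bounds just proved hold with
probability at least $1/2$. Otherwise a diagonal argument would give a
counterexample with $\delta\to0$ arbitrarily slowly. Changing one edge
changes $\sv$ and $\se$ by at most one. By the bounded differences
inequality, both are within $O_{\PP}(\sqrt n)$ of their means. So the
bounds hold whp, with $c/2$ and $2C$ in place of $c$ and $C$. For
$\delta_1<\delta\le1$, use monotonicity and $\se(H_m)\le m$.
\end{proof}

\subsection{Approaching the birth of the core}

For $t=O(n^{1/2})$ we cannot replace $\tau+t$ by a deterministic time.
Instead we run the process backwards and stop when $\gamma$ has fallen to
a prescribed level.

\begin{lemma}\label{lem:descent}
Let $n^{-1/3}\ll\zeta\ll1$. There is a random time $m$ such that whp
\[
c\zeta^2n\le m-\tau\le C\zeta^2n,\qquad
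c\zeta^3n\le\sv(H_m)\le\se(H_m)\le C\zeta^3n.
\]
\end{lemma}

\begin{proof}
Choose $\delta_0\to0$ with $\delta_0\gg\zeta^2+n^{-1/2}$, such that
$m_0:=(c_*+\delta_0)n$ is an integer. Let $\dd_i$ be the degree sequence
of the core of $H_{m_i}$, put $\gamma_i:=\gamma(\dd_i)$, and define
recursively
\[
m_{i+1}:=m_i-\lceil\alpha\gamma_i^2n\rceil.
\]
Call the passage from $m_i$ to $m_{i+1}$ a \emph{block}. It is \emph{good}
if the core loses at most $\eta_0\gamma_in$ edges. We stop at the first
$i$ for which $\dd_i$ is not admissible, or $\gamma_i<\zeta$, or the
preceding block was not good.

Each block deletes uniformly random edges, and can be carried out by
exposing only the core edges which are lost. So, given the history up to
$m_i$, the core of $H_{m_i}$ is distributed as $K(\dd_i)$, and
Lemma~\ref{lem:blind} applies. By Lemma~\ref{lem:start}, whp $\dd_0$ is
admissible, $\gamma_0>\zeta$ and $m_0-\tau\le3\delta_0n$.

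For $j\ge0$, let $W_j$ be the number of blocks started with
$\gamma_i\in[2^j\zeta,2^{j+1}\zeta)$. Consider the start of one such
block. By Lemma~\ref{lem:blind}(b), with conditional probability at least
$1/2$ the core is small after $\lceil\beta\gamma_i^2n\rceil$ further
deletions. No block starts from a small core, and every block counted by
$W_j$ has length at least $\alpha\gamma_i^2n/4$. So, with conditional
probability at least $1/2$, only a bounded number of further blocks are
counted by $W_j$. It follows that $W_j$ has a geometric tail, and
\begin{equation}\label{visits}
\EE W_j\le C.
\end{equation}

By Lemma~\ref{lem:blind}(a) and \eqref{visits}, the probability that some
block is not good is at most
\[
\sum_{j\ge0}\frac{C}{8^j\zeta^3n}\to0.
\]
The core is non-empty after a good block, so such a block satisfies
$\alpha\gamma_i^2n\le m_0-\tau$. Thus whp every block has
$\gamma_i\le C\sqrt{\delta_0}$. By \eqref{visits}, the expected sum of the
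$\gamma_i$ over the blocks satisfying this bound is $O(\sqrt{\delta_0})$.
Hence the core loses $o_{\PP}(n)$ edges in total, and whp \eqref{close}
holds throughout. Condition \eqref{moments} is inherited by subgraphs. By
Lemma~\ref{lem:steps}(b), a good block has $\gamma_{i+1}\ge\gamma_i/2$.

Consequently, whp we stop at a time $m$ at which the degree sequence of
the core is admissible and $\zeta/2\le\gamma<\zeta$. Condition on the
history up to this time. Parts (a) and (b) of Lemma~\ref{lem:blind}, with
Lemma~\ref{lem:small}, give the bounds on $m-\tau$.
Propositions~\ref{prop:upper} and~\ref{prop:lower}, with
Lemma~\ref{lem:small}, give the bounds on $\se$ and $\sv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
By passing to subsequences, we may assume that $t/n\to\delta\in[0,1]$.

If $\delta=0$, apply Lemma~\ref{lem:descent} twice. With $\zeta$ a small
constant multiple of $\sqrt{t/n}$ we have $m\le\tau+t$ whp. With $\zeta$ a
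large constant multiple we have $m\ge\tau+t$ whp. Both bounds of the
theorem follow by monotonicity.

If $\delta>0$, then whp $\tau+t$ lies between $(c_*+\delta/2)n$ and
$(c_*+2\delta)n$. The result follows from Theorem~\ref{thm:fixed} and
monotonicity, using \eqref{trivial} for the upper bound when
$\delta>1/2$.
\end{proof}

\end{document}
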